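\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\Poss}{\mathrm{Poss}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfN}{\mathfrak{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}

\title{Order-invariant two-variable logic with counting and unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a result of Grange, order-invariant sentences of the two-variable logic with counting $C^2$ can be rewritten without the order, in first order logic, on structures of bounded degree. We remove the bound on the degree and prove the following:
\begin{quote}
Every order-invariant $C^2$-sentence is equivalent to a first order sentence on every class of finite structures that excludes some half-graph, that is, on every edge-stable class.
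\end{quote}
In particular, the collapse holds on all classes of bounded degeneracy, all nowhere dense classes, and all classes that exclude a biclique as a subgraph. The proof replaces linear orders by unary labels and then swaps edges in a way that respects two labelings at once. In contrast to the case of bounded degree, it is essential that the sentence be invariant on all finite structures.
\end{abstract}

\maketitle

\section{Introduction}

A sentence is order-invariant if it may refer to a linear order $<$ but its truth value in a finite structure is the same for all choices of the order. Such sentences model queries that exploit the order in which data is stored without revealing it. The basic question is when the order adds expressive power.

For first order logic ($\FO$) the following is known.
(1) Gurevich showed that the order adds expressive power in general, cf.~\cite[Section 5.2]{Libkin}.
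(2) It adds nothing on trees~\cite{BS} or on hollow trees~\cite{GS}.
(3) Order-invariant formulas are Gaifman-local~\cite{GroheS}.

Gurevich's example needs more than two variables. Zeume and Harwath~\cite{ZH} asked whether every order-invariant sentence with two variables is equivalent to an $\FO$-sentence. Grange~\cite{Grange} proved that this holds on classes of bounded degree, even in the presence of counting quantifiers. Bednarczyk and Grange~\cite{BG} left the case of unbounded degree open. They gave evidence for a negative answer: a class of tree-like structures of unbounded degree on which a two-variable sentence, invariant on that class, is not first order definable. Recent collapse theorems for related invariant logics~\cite{Aoki,GG} also assume bounded degree.

The bound on the degree is central to Grange's proof. It gives finitely many isomorphism types of neighborhoods, and a frequent type then has many occurrences that are far apart and can be ordered independently. Both facts fail already for planar graphs.

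Our main result is that order-invariant $C^2$ collapses to $\FO$ on every \emph{edge-stable} class, that is, on every class whose relations do not contain arbitrarily large half-graphs (Theorem~\ref{th:main} in Section~\ref{se:overview}). Some remarks on its scope:
\begin{itemize}
\item Classes of bounded degree are edge-stable, so for sentences that are invariant on all finite structures the result contains the theorem of~\cite{Grange}.
\item A large half-graph contains a large biclique. Hence the result covers every class whose Gaifman graphs exclude a biclique as a subgraph. This includes bounded tree-width, planar graphs, nowhere dense classes, and bounded degeneracy.
\item It also covers dense classes. Examples are structures with several equivalence relations, and first order interpretations of nowhere dense classes~\cite{AA}.
\end{itemize}

\subsection*{Proof Technique.}
We use the idea behind the Separation Theorem of Kotek, Veith and Zuleger~\cite{KVZ}. They have to reconcile two sentences that speak about the same binary relations. They record the relevant information in unary annotations and then repair the edges by swaps, which $C^2$ cannot notice as long as the annotations agree.

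In our setting the two things to be reconciled are an order that makes a sentence true and an order, on a similar structure, that makes it false. We first replace each order by a unary labeling, using a coloring argument for directed graphs. Both labelings are then placed on one infinite structure. There we swap edges in a way that respects both labelings, and build finite trees that imitate everything an order could produce. Once enough of these trees sit at the two ends of the order, the rest of the order no longer matters.

Placing representatives of all frequent types in layers at the ends of the order is an idea of Grange~\cite{Grange}. We cannot find such representatives in the given structure, so we manufacture them. The bookkeeping follows model-theoretic forcing, cf.~\cite{Hodges}.

\subsection*{Limits of the Result.}
Our proof changes the structures, and so it uses invariance on all finite structures, as in the definitions of~\cite{ZH,BG}. This cannot be avoided. If invariance is assumed only on the class, the collapse fails already for bounded degeneracy (Proposition~\ref{pr:class} in Section~\ref{se:class}).

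We do not settle whether order-invariant $C^2$ collapses to $\FO$ on classes that are not edge-stable. Stability is used only in Theorem~\ref{th:frame}. The proof also uses compactness and gives no bound on the size of the first order sentence.

\section{Background}\label{se:background}

We follow~\cite{Libkin} and~\cite{CK}. Throughout, $\sigma$ is a finite vocabulary of unary and binary relation symbols. Structures may be infinite unless they are called finite.

The logic {\bf $C^2$} consists of the first order formulas that use only the variables $x,y$, where counting quantifiers $\exists^{\geq m}$ are allowed. A $C^2$-sentence $\varphi$ over $\sigma\cup\{<\}$ is {\bf order-invariant} if in every finite $\sigma$-structure $\mfA$ its truth value is the same for all linear orders $<$. We call this the {\bf value} of $\varphi$ in $\mfA$, and write it as $0$ or $1$.

Fix an order-invariant $\varphi$ for the rest of the paper. Let $k,c\geq 1$ be such that $\varphi$ has quantifier rank at most $k$ and uses $\exists^{\geq m}$ only for $m\leq c$. To count {\bf up to $c$} means to replace a cardinality $n$ by $\min(n,c)$.

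A {\bf half-graph} of height $n$ in a binary relation $R$ consists of elements $u_1,\ldots,u_n$ and $v_1,\ldots,v_n$ such that $R(u_i,v_j)$ holds iff $i\leq j$. A class of $\sigma$-structures is {\bf edge-stable} if there is a bound on the heights of the half-graphs in its relations, cf.~\cite{MS}. A structure is edge-stable if the class consisting of it alone is.

\subsection*{Colors and order types}
The {\bf atomic type} of an element lists the unary relations and loops that hold at it. The {\bf color} $\col(u,v)$ of two distinct elements lists the atoms $R(x,y)$ and $R(y,x)$, for $R\in\sigma$, that hold of $(u,v)$. Let $\Gamma$ be the finite set of colors. If $\col(u,v)=\alpha$, we write $\bar\alpha$ for $\col(v,u)$.

In a linearly ordered structure we define the {\bf order type} $\tp_j(u)$ by induction. The type $\tp_0(u)$ is the atomic type. The type $\tp_{j+1}(u)$ consists of $\tp_j(u)$ together with the following data: for each color $\alpha$, each direction (above or below), and each $t$, the number up to $c$ of elements $v$ in that direction from $u$ with $\col(u,v)=\alpha$ and $\tp_j(v)=t$. There are finitely many order types of each depth. The next lemma is standard.

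\begin{lem}\label{lem:types}
If two ordered structures contain elements with the same $\tp_k$, then they agree on $\varphi$. This remains true if the atomic types refer to additional unary relations.\\
(See Appendix~\ref{ap:types} for the proof.)
\end{lem}

\subsection*{Labelings and frames}
A {\bf labeling} is a map $\ell$ from the universe to a finite set. We treat it as a family of unary relations. The following notions are in the spirit of the star types used for $C^2$ in~\cite{PH,KVZ}.

The {\bf kind} of $v$ at $u$ is the pair $(\col(u,v),\ell(v))$. The {\bf view} of $u$ gives, for each kind, the number up to $c$ of elements $v\neq u$ of that kind at $u$. A kind is {\bf full} at $u$ if this number is $c$. The {\bf profile} of $u$ consists of $\ell(u)$ and the view of $u$. A {\bf king} is an element whose profile occurs only finitely often. There are finitely many profiles, so the set $K$ of kings is finite.

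A color $\alpha$ is {\bf free} for $(u,v)$ if $(\alpha,\ell(v))$ is full at $u$ and $(\bar\alpha,\ell(u))$ is full at $v$. This depends only on the two profiles, so we also speak of colors that are free for a pair of profiles.

A {\bf frame} for an infinite labeled structure consists of
\begin{enumerate}[(a)]
\item a partition of the non-kings into finitely many {\bf cells}, each first order definable with parameters \emph{in the $\sigma$-reduct}, and
\item a color $f(C,D)$ for each ordered pair of cells, which is free for all $(u,v)\in C\times D$.
\end{enumerate}
The cell of $u$ is denoted by $C_u$.

\subsection*{Two classical results}
Robinson's joint consistency theorem~\cite{CK} says that two consistent first order theories have a common model if both contain the same complete theory over their shared vocabulary. The theorem of Chv\'atal and Lov\'asz~\cite{CL} says that every finite loopless directed graph has an independent set $Q$ that can be reached from every vertex by a directed path of length at most $2$.

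\section{Overview of the Main Theorem and its Proof}\label{se:overview}

\begin{theorem}[Main Theorem]\label{th:main}
Let $\varphi$ be an order-invariant $C^2$-sentence over $\sigma\cup\{<\}$, and let $\K$ be an edge-stable class of finite $\sigma$-structures. There is a first order $\sigma$-sentence that is equivalent to $\varphi$ on $\K$.
\end{theorem}

The first step eliminates the order. A labeling $\ell$ of a finite $\sigma$-structure $\mfA$ is a {\bf certificate} if $\varphi$ has the same value in $\mfA$ as in every $\sigma$-structure with the same universe, the same atomic types, and the same views with respect to $\ell$.

\begin{lem}\label{lem:cert}
There is a finite set $\Lambda$ such that every finite $\sigma$-structure has a certificate with values in $\Lambda$.
\end{lem}

If Theorem~\ref{th:main} fails, there are arbitrarily similar structures with different values, and we can merge their certificates. Let $\sigma^+$ be $\sigma$ or an extension of $\sigma$ by finitely many unary symbols. Consider an infinite $\sigma^+$-structure with two labelings $\ell_0,\ell_1$ into $\Lambda$. We call it {\bf two-faced} if the following holds for $i=0$ and $i=1$:
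\begin{quote}
every first order sentence over $\sigma^+$ and $\ell_i$ that is true in it is also true in some finite structure in which $\varphi$ has value $i$ and $\ell_i$ is a certificate for the $\sigma$-reduct.
\end{quote}
In such a structure, views, profiles, kings and frames refer to the joint labeling $\ell=(\ell_0,\ell_1)$. Note that nothing is assumed about sentences that mention both $\ell_0$ and $\ell_1$.

\begin{lem}\label{lem:twofaced}
If $\varphi$ is not first order definable on an edge-stable class $\K$, then there is an edge-stable two-faced structure over $\sigma$.
\end{lem}

Lemmas~\ref{lem:cert} and~\ref{lem:twofaced} are proved in Section~\ref{se:labels}. To remove an edge we need a default color to put in its place. This color must be harmless for both labelings, and it must be chosen without looking at either of them. In a sparse graph one can use the non-edge. In general a frame provides the default.

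\begin{theorem}[Frame Theorem]\label{th:frame}
Every infinite edge-stable $\sigma$-structure with a labeling has a frame.
\end{theorem}

Theorem~\ref{th:frame} is proved in Section~\ref{se:frame}. The main work is the following statement, which is proved in Sections~\ref{se:copy} and~\ref{se:order}.

\begin{theorem}\label{th:noframe}
No two-faced structure over $\sigma$ has a frame.
\end{theorem}

Theorem~\ref{th:main} follows at once from Lemma~\ref{lem:twofaced} and Theorems~\ref{th:frame} and~\ref{th:noframe}.

\section{From Orders to Labels}\label{se:labels}

A {\bf layering} of a finite set is a partition into linearly ordered parts, called layers. A linear order is compatible with the layering if it puts lower layers before higher ones. Refining a layering means splitting each layer into consecutive layers.

\begin{lem}\label{lem:layers}
Let $\to$ be a loopless directed graph on a layered finite set. One can split each layer into at most $9^{c}$ layers so that the following holds: if $u\to v$ and $u,v$ lie in the same layer, then $u$ has at least $c$ out-neighbors in higher layers and at least $c$ in lower layers. This property survives further refinement.
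\end{lem}

\begin{proof}
Apply the theorem of Chv\'atal and Lov\'asz inside a layer, and split the layer in three. The set $Q$ goes on top, next come the other vertices with an out-neighbor in $Q$, and last come the remaining vertices. Suppose that $u\to v$ within one new layer. This layer is not $Q$, so $u$ has an out-neighbor in a higher part of its old layer.

Repeat this $c$ times in all layers. If $u\to v$ within a final layer, then each round supplied a higher out-neighbor of $u$. These are distinct, because each of them was separated from $u$ in a different round. Now do $c$ more rounds with higher and lower exchanged. Further refinement keeps all these out-neighbors on their side of $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Let $\mfA$ be finite. We construct layerings $L_0,\ldots,L_k$, each refining the previous one, such that $\tp_j(u)$ has the same value $\tau_j(u)$ for all orders compatible with $L_j$. The layering $L_0$ has a single layer.

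Given $L_j$, apply Lemma~\ref{lem:layers} successively, for each color $\alpha$ and each type $t$, to the graph in which $u\to v$ iff $\col(u,v)=\alpha$ and $\tau_j(v)=t$. Call the result $L_{j+1}$. Consider the two counts that $\tp_{j+1}(u)$ records for $\alpha$ and $t$. If some element of the layer of $u$ contributes to them, then both equal $c$ on account of the other layers. Otherwise only other layers contribute. In both cases the counts do not depend on the compatible order.

The number of layers of $L_k$ is bounded in terms of $\sigma$, $c$ and $k$. Let $\ell(u)$ consist of $\tau_k(u)$ and the index of the layer of $u$ in $L_k$.

Let $\mfA'$ have the same universe, atomic types and views as $\mfA$. Equip both structures with the same order compatible with $L_k$. We show by induction on $j\leq k$ that $\tp_j=\tau_j$ in $\mfA'$. This is clear for $j=0$. For the step, fix $u$, $\alpha$ and $t$, and consider the elements $v$ with $\col(u,v)=\alpha$ and $\tau_j(v)=t$. The view of $u$ determines, up to $c$, how many of them lie in higher layers of $L_k$, in lower layers, and in the layer of $u$. If there is one in the layer of $u$, then the first two numbers are $c$ by Lemma~\ref{lem:layers}. So $\tp_{j+1}(u)$ is the same in both structures.

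By Lemma~\ref{lem:types}, $\varphi$ has the same value in $\mfA$ and $\mfA'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twofaced}]
There are finitely many first order sentences of each quantifier rank up to equivalence. So for every $n$ there are $\mfA^0_n,\mfA^1_n\in\K$ that agree on all first order sentences of rank $n$ and such that $\varphi$ has value $i$ in $\mfA_n^i$. These structures are not isomorphic, so their sizes tend to infinity.

Expand $\mfA_n^i$ by a certificate $\ell_i$. Let $T_i$ be the theory of an ultraproduct of these expansions, using one non-principal ultrafilter for both values of $i$. The theories $T_0$ and $T_1$ contain the same complete $\sigma$-theory, so they have a common model. This model is infinite and two-faced. It is edge-stable because the bound on half-graphs is expressed by a first order sentence.
\end{proof}

\section{Frame Theorem}\label{se:frame}

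The argument is a finitary relative of the fact that, for a stable formula, two types over a model determine its truth value on independent realizations.

\begin{proof}[Proof of Theorem~\ref{th:frame}]
Let $P$ be a finite set of elements. Two elements $u,v\notin P$ lie in the same \emph{$P$-class} if $\col(z,u)=\col(z,v)$ for all $z\in P$. A profile is \emph{abundant} in a class if infinitely many elements of the class have it. We claim that there is a $P$ with the following property:
\begin{itemize}
\item[$(*)$] for any two $P$-classes $C,D$, some color is free for all pairs $(g,h)$ such that $g$ is abundant in $C$ and $h$ is abundant in $D$.
\end{itemize}

Suppose not. Then for each $P$ there is an assignment $\alpha\mapsto(g_\alpha,h_\alpha)$ of pairs of profiles to colors such that
\begin{itemize}
\item $\alpha$ is not free for $(g_\alpha,h_\alpha)$,
\item all $g_\alpha$ are abundant in one $P$-class, and
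\item all $h_\alpha$ are abundant in one $P$-class.
\end{itemize}
An assignment that works for $P$ works for every subset of $P$. There are finitely many assignments, so one of them works for every $P$.

For $n=1,2,\ldots$ choose first elements $u_n^\alpha$ of profile $g_\alpha$, for $\alpha\in\Gamma$, and then elements $v_n^\alpha$ of profile $h_\alpha$, for $\alpha\in\Gamma$. Each batch consists of distinct elements from one $P$-class, where $P$ is the set of all elements chosen before it. Then $\col(u_m^\alpha,v_n^\beta)$ does not depend on $\beta$ if $m\leq n$, and it does not depend on $\alpha$ if $m>n$. By Ramsey's theorem we can pass to an infinite set of indices on which
\[
\col(u_m^\alpha,v_n^\beta)=
\begin{cases}
\lambda(\alpha)&\text{if } m<n,\\
\mu(\beta)&\text{if } m>n,
\end{cases}
\]
for some maps $\lambda,\mu:\Gamma\to\Gamma$.

If $\lambda(\alpha)\neq\mu(\beta)$, these two colors differ in some atom. The sequences $(u^\alpha_m)$ and $(v^\beta_n)$ then contain arbitrarily high half-graphs in the corresponding relation. Hence $\lambda$ and $\mu$ are constant, with a common value $\gamma$. So $\col(u_m^\gamma,v_n^\gamma)=\gamma$ for all $m\neq n$. Thus $\gamma$ is free for $(g_\gamma,h_\gamma)$, a contradiction.

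Fix $P$ satisfying $(*)$. Only finitely many elements lie in $P$ or have a profile that is not abundant in their class. Among them, discard the kings, and move every other element to a class in which its profile is abundant. The resulting non-empty sets are the cells. Each differs from a $P$-class by a finite set, so it is definable with parameters in the $\sigma$-reduct. Property $(*)$ provides $f$.
\end{proof}

\section{Copying Types by Swapping Edges}\label{se:copy}

For this section and the next, suppose that $\mfM$ is a two-faced structure with a frame. Add a unary relation for each cell. For each king $z$ and each color $\alpha$, also add the unary relation $\{v:\col(z,v)=\alpha\}$. Call the new vocabulary $\sigma^+$. The new relations are definable with parameters from $\sigma$, so $\mfM$ remains two-faced. From now on atomic types refer to $\sigma^+$ and to $\ell$.

\subsection{Basic Definitions and Results}

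\subsection*{Revisions}
A structure $\mfN'$ is a {\bf revision} of $\mfN$ if
\begin{enumerate}[(R1)]
\item it differs from $\mfN$ only in the colors of pairs of non-kings,
\item its binary relations are first order definable with parameters in the $\sigma^+$-reduct of $\mfN$, and
\item every element has the same view as in $\mfN$.
\end{enumerate}
Requirement (R2) is automatic if only finitely many pairs change. A structure is {\bf admissible} if it is obtained from $\mfM$ by finitely many revisions and elementary extensions.

\begin{lem}\label{lem:admissible}
Every admissible structure is two-faced and has the same kings as $\mfM$. In it, $f(C_u,C_v)$ is free for $(u,v)$ for all non-kings $u,v$.\\
(See Appendix~\ref{ap:admissible} for the proof.)
\end{lem}

The next lemma gives almost all pairs at one element their default color. The edges that other elements depend on are handed over to helpers.

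\begin{lem}[Isolation]\label{lem:isolation}
There is a constant $b_0$ with the following property. Let $\mfN$ be admissible, let $F\supseteq K$ be finite, and let $u\notin F$. There are a set $B$ with $|B|\leq b_0$ and a revision of $\mfN$ such that
\begin{enumerate}[(i)]
\item no pair with an end in $F$ changes, and no pair $\{u,v\}$ with $v\in B$ changes;
\item $\col(u,v)=f(C_u,C_v)$ for all $v\notin F\cup B\cup\{u\}$.
\end{enumerate}
The same holds with $\col(v,u)=f(C_v,C_u)$ in (ii).
\end{lem}

\begin{proof}
Let $m=c|\Gamma|+1$. As $u$ is not a king, we can choose distinct helpers $u_1,\ldots,u_m\notin F\cup\{u\}$ with the same profile as $u$. For each $w\in\{u,u_1,\ldots,u_m\}$ choose a set $W(w)$ that contains, of each kind at $w$, exactly as many elements as the view of $w$ records. Let $B$ consist of the helpers and all these sets. Its size is bounded by a constant.

Let $v\notin F\cup B\cup\{u\}$. Some color occurs at least $c+1$ times among $\col(u_1,v),\ldots,\col(u_m,v)$. Let $i$ be the least index at which such a color occurs. Give $(u_i,v)$ the old color of $(u,v)$, and give the pair $\{u,v\}$ the color required in (ii). Do this for all such $v$ simultaneously. Then (i), (ii), (R1) and (R2) hold. We check the views.

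The element $v$ loses one element of a kind of which at least $c$ remain. It now sees $u_i$ as it used to see $u$, and $\ell(u_i)=\ell(u)$. Its new pair with $u$ has a free color, and so a kind that was already full.

The element $u$ keeps its pairs with $W(u)$, and its new pairs have full kinds.

A helper $u_i$ keeps its pairs with $W(u_i)$. A new pair $(u_i,v)$ has the kind that $v$ had at $u$. This kind is full at $u$, because $v\notin W(u)$. So it is full at $u_i$, which has the same profile.
\end{proof}

\subsection*{Conditions and links}
Consider an admissible structure $\mfN$ with two disjoint, finite, linearly ordered subsets $X^-$ and $X^+$, where $K\subseteq X^-$. We call the elements of $X^-\cup X^+$ {\bf fixed}, and we call $X^-$ and $X^+$ the two {\bf sides}. A {\bf completion} is an expansion of $\mfN$ by a linear order that has $X^-$ as an initial segment and $X^+$ as a final segment, each in its given order.

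In a completion, a pair of non-kings $u<v$ is {\bf plain} if $\col(u,v)=f(C_u,C_v)$. Otherwise it is a {\bf link}. For a pair with a fixed end, this does not depend on the completion. The triple $p=(\mfN,X^-,X^+)$ is a {\bf condition} if only finitely many links have a fixed end. We write $X_p=X^-\cup X^+$. For example, $(\mfM,K,\emptyset)$ is a condition, for any order on $K$.

A condition $q$ {\bf extends} $p$ if
\begin{itemize}
\item its structure is obtained from that of $p$ by finitely many elementary extensions and revisions that change no pair with an end in $X_p$, and
\item its sides are obtained from those of $p$ by adding elements at their inner ends.
\end{itemize}
This relation is transitive. The links with an end in $X_p$ are the same in all extensions of $p$.

By Lemma~\ref{lem:isolation}, any element that is not yet fixed can be fixed on either side in some extension. Hence every condition $p$ has an extension in which all elements linked to $X_p$ are fixed. We call such an extension a {\bf closure} of $p$.

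\subsection*{Link types and trees}
In a completion, the {\bf link type} $\lt_j(u)$ is defined like $\tp_j(u)$, except that only links are counted. Thus $\lt_0(u)$ is the atomic type. The type $\lt_{j+1}(u)$ consists of $\lt_j(u)$ and the numbers, up to $c$, of links at $u$ with a given color, a given direction, and a given $\lt_j$ at the other end.

A {\bf $j$-tree} in a condition is a rooted tree of height at most $j$ such that
\begin{itemize}
\item its vertices are fixed non-kings and its edges are links, and
\item every link with an end of depth less than $j$ is an edge of the tree.
\end{itemize}
A vertex of depth $d$ then has the same $\lt_{j-d}$ in all completions of all extensions. The {\bf type} of the tree is the $\lt_j$ of its root.

An element is {\bf loose} for $p$ if it is neither in $X_p$ nor linked to an element of $X_p$. Let $\Poss_j(p)$ be the set of all $\lt_j(u)$, where $u$ is loose for $p$ in a completion of an extension of $p$. This is a finite set, and $\Poss_j(q)\subseteq\Poss_j(p)$ whenever $q$ extends $p$.

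\subsection{Copying Theorem}

A link type may be realized only at a few elements, and the links around these elements may contain short cycles or be infinite in number. We deal with the first problem by passing to a condition beyond which no link type can be ruled out any more. We deal with the second by replacing the neighbors of an element with the roots of trees built earlier.

\begin{theorem}[Copying Theorem]\label{th:copy}
There are conditions $p_0,p_1,\ldots$, each extending the previous one, and sets $\T_j$ of link types of depth $j$, such that the following hold for all $j$, where $X_j=X_{p_j}$.
\begin{enumerate}[(1)]
\item Every link with an end in $X_j$ has both ends in $X_{j+1}$.
\item In every completion of an extension of $p_j$, every element outside $X_j$ has its $\lt_j$ in $\T_j$.
\item For each $t\in\T_j$ and each side, $X_{j+1}\setminus X_j$ contains on that side $c$ roots of $j$-trees of type $t$ in $p_{j+1}$. All links at these roots end in $X_{j+1}$. We call these roots the {\bf reserves} of level $j$.
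\item For each extension $p$ of $p_j$, each $t\in\T_j$ and each side, some extension of $p$ has a $j$-tree of type $t$ that is disjoint from $X_p$ and has its root on that side.
\end{enumerate}
\end{theorem}

\begin{proof}
We proceed by induction on $j$. Let $r_0=(\mfM,K,\emptyset)$. For $j\geq1$, obtain $r_j$ from $p_{j-1}$ by applying (4) for $j-1$ repeatedly, $c$ times for each type in $\T_{j-1}$ and each side.

Among the extensions of $r_j$, choose $q_j$ with $\Poss_j(q_j)$ minimal under inclusion. Put $\T_j=\Poss_j(q_j)$, and let $p_j$ be a closure of $q_j$. Then (1) and (3) hold for $j-1$. Every element outside $X_j$ is loose for $q_j$, so (2) holds for $j$.

It remains to prove (4) for $j$. Let $p$, $t$ and a side be given. Let $n$ be the number of triples consisting of a color, a direction and a link type of depth $j-1$, with $n=0$ if $j=0$. Put $b=cn+b_0$.

\medskip\noindent
{\bf Step 1: Preparing a stock of trees.}
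If $j\leq1$, let $p^*=p$. If $j\geq2$, apply (4) for $j-1$ repeatedly, starting from $p$. We obtain pairwise disjoint $(j-1)$-trees outside $X_p$, namely $b$ trees for each type in $\T_{j-1}$ and each side for the root. We call these trees the \emph{stock}. Let $p^*$ be a closure of the resulting condition. Then no element outside $X_{p^*}$ is linked to the stock.

\medskip\noindent
{\bf Step 2: Cutting out a star.}
By the minimality of $\T_j$ we have $\Poss_j(p^*)=\T_j$. So some extension of $p^*$ has a completion with an element $x$ that is loose for $p^*$ and has $\lt_j(x)=t$. We call this the \emph{original} completion. We keep its structure, but regard only the elements of $X_{p^*}$ as fixed.

Choose a set $S$ of at most $cn$ elements linked to $x$ that contains, for each of the $n$ triples, as many elements as $t$ records. Apply Lemma~\ref{lem:isolation} to $x$ with $F=X_{p^*}\cup S$, in the version that suits the given side. With the resulting set $B$, let
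\[
Z=(\{x\}\cup S\cup B)\setminus X_{p^*}.
\]
Apply Lemma~\ref{lem:isolation} in the same version to each other $z\in Z$ in turn, with $F=(X_{p^*}\cup Z)\setminus\{z\}$. These later applications change no pair at $x$. Finally, fix the elements of $Z$ on the given side, in the relative order they have in the original completion.

The result is a condition extending $p^*$. In it, the links at $x$ go to elements $y_1,\ldots,y_r\in Z$ with $r\leq b$. Each of them was a link of the original completion, with the same color and direction, and $S\subseteq\{y_1,\ldots,y_r\}$.

For $j=0$, the element $x$ alone is the required tree. For $j=1$, the star with center $x$ and leaves $y_1,\ldots,y_r$ is the required tree. Assume from now on that $j\geq2$.

\medskip\noindent
{\bf Step 3: Swapping edges.}
Let $\alpha_m=\col(x,y_m)$ for $m=1,\ldots,r$. By (2) for $j-1$, the original $\lt_{j-1}(y_m)$ belongs to $\T_{j-1}$. Choose a stock tree of this type, using different trees for different $m$, whose root $y_m'$ is on the lower side if $y_m<x$ and on the upper side if $y_m>x$. Thus $y_m'$ and $y_m$ lie in the same direction from $x$.

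The original $\lt_{j-1}(y_m)$ records the link to $x$. So $y'_m$ has a child $x_m'$ such that
\begin{itemize}
\item $\col(x_m',y_m')=\alpha_m$,
\item $x'_m$ lies in the same direction from $y_m'$ as $x$ does from $y_m$, and
\item $\lt_{j-2}(x_m')$ is the original $\lt_{j-2}(x)$.
\end{itemize}
In particular, $\ell(x_m')=\ell(x)$ and $\ell(y_m')=\ell(y_m)$. By Step~1, the pairs $\{x,y'_m\}$ and $\{x'_m,y_m\}$ are plain.

For all $m$ simultaneously, we perform the following swap:
\begin{quote}
give $(x,y_m')$ and $(x_m',y_m)$ the color $\alpha_m$, and make $\{x,y_m\}$ and $\{x'_m,y'_m\}$ plain.
\end{quote}

We check that this is a revision. Only finitely many pairs change, and none contains a king. Each element involved exchanges some neighbors for others of the same kinds, and in addition it gains and loses plain pairs. Let $\{w,w'\}$ be one of these plain pairs. Both $w$ and $w'$ lie outside $X_p\supseteq X_1$. By (2) and (3) for level $0$, there are $c$ reserves with the atomic type of $w'$ in the same direction from $w$ as $w'$. Their pairs with $w$ are plain and are not touched. So the kind that $w'$ has at $w$ when the pair is plain is full both before and after the swap. Hence all views are preserved.

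No pair with an end in $X_p$ has changed, so the new condition extends $p$.

\medskip\noindent
{\bf Step 4: The new tree.}
Remove from the tree of $y_m'$ the subtree rooted at $x'_m$, and attach $y_m'$ to $x$ as a child. The pair $\{x,y'_m\}$ is a link, since it agrees with the former link $\{x,y_m\}$ in color, direction and cells. The elements $x'_m$ and $y_m$ do not belong to the new tree. So we have a $j$-tree with root $x$ that is disjoint from $X_p$.

We show the following by induction on $i$:
\begin{enumerate}[(a)]
\item if $i\leq j$, then $x$ has its original $\lt_i$;
\item a surviving vertex of depth $d$ in one of the chosen stock trees has the same $\lt_i$ as before the swap, provided that $i\leq j-1-d$.
\end{enumerate}
Both are clear for $i=0$. Let $i\geq1$.

For (b), we have $d<j-1$, so the links at the vertex were exactly its tree edges. Its surviving neighbors keep their $\lt_{i-1}$ by induction. The only other change is that $y'_m$ has $x$ in place of $x_m'$. The color and the direction are the same. So is $\lt_{i-1}$, by (a) and because $i-1\leq j-2$.

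For (a), the links at $x$ go to the elements $y'_m$. By (b) they have the original $\lt_{i-1}$ of the $y_m$, and the colors and directions match. The $y_m$ are originally linked to $x$ and include $S$, so the counts up to $c$ are the original ones.

Thus the tree has type $t$, which proves (4).
\end{proof}

\section{From Link Types to Order Types}\label{se:order}

We now show that the condition $p_{2k+1}$ decides $\varphi$. Order types also count plain pairs, but the reserves make their contribution predictable.

\begin{lem}\label{lem:decide}
Let $\mfN$ and $\mfN'$ be completions, possibly equal, of extensions of $p_{2k+1}$. For every $j\leq k$:
\begin{enumerate}[(a)]
\item every $w\in X_{2k-j}$ has the same $\tp_j$ in $\mfN$ and in $\mfN'$;
\item if $w$ in $\mfN$ and $w'$ in $\mfN'$ lie outside $X_j$ and have the same $\lt_j$, then they have the same $\tp_j$.
\end{enumerate}
\end{lem}

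\begin{proof}
We use induction on $j$, for all pairs of completions at once. For $j=0$ both types are the atomic type. Let $j\geq1$. In both statements the values of $\tp_{j-1}$ agree by induction, so we only have to compare the counts. The numbers (1)--(3) refer to Theorem~\ref{th:copy}.

For (a), put $n=2k-j+1$. The elements of $X_n$ contribute the same counts at $w$ in both completions, by (a) for $j-1$.

Let $v\notin X_n$ be an element of either completion. All such elements lie in the same direction from $w$. By (1), $v$ is not linked to $w$. So $\col(w,v)$ is determined by the atomic type of $v$: through the frame if $w$ is not a king, and through the added unary relations if it is. By (2) and (3), there are $c$ reserves of level $n$ that have the same $\lt_n$ as $v$ in both completions. They lie outside $X_n\supseteq X_{j-1}$. So by (b) for $j-1$ they have the same $\tp_{j-1}$ as $v$ in both completions. Hence every count to which some $v\notin X_n$ contributes equals $c$ in both completions. This proves (a).

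For (b), divide the elements other than $w$ into three groups, and do the same for $w'$.

The first group is $X_{j-1}$. By (1), it is linked to neither $w$ nor $w'$. These two elements have the same atomic type and lie between the two sides of $X_j$. So they have the same color and direction towards each element of $X_{j-1}$. By (a) for $j-1$, this group contributes equally to both types.

The second group consists of the elements linked to $w$, respectively $w'$. They lie outside $X_{j-1}$. By (b) for $j-1$, their $\tp_{j-1}$ is given by one and the same function of their $\lt_{j-1}$. Since $\lt_j(w)=\lt_j(w')$, this group contributes equally up to $c$.

The third group consists of the elements $v\notin X_{j-1}$ that form a plain pair with $w$, respectively $w'$. Take such a $v$, say for $w$. By (2) and (3), there are $c$ reserves of level $j-1$ that have the same $\lt_{j-1}$ as $v$ and lie in the same direction from $w$. They belong to $X_j\setminus X_{j-1}$ and form plain pairs with both $w$ and $w'$. They are in the cell of $v$, and by (b) for $j-1$ they have the same $\tp_{j-1}$ as $v$. So the count to which $v$ contributes equals $c$ for both $w$ and $w'$. This proves (b).
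\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noframe}]
Write $p_{2k+1}=(\mfN,X^-,X^+)$, and add constants for the fixed elements. Let $T$ be the complete theory of the $\sigma$-reduct of $\mfN$ with these constants. For $i\in\{0,1\}$, let $T_i$ consist of $T$, the sentence saying that $<$ is a linear order that begins with $X^-$ and ends with $X^+$ in their given orders, and the sentence saying that $\varphi$ has truth value $i$.

The theory $T_i$ is consistent. Indeed, by Lemma~\ref{lem:admissible} the structure $\mfN$ is two-faced. So every finite part of $T$ holds, with distinct values for the constants, in a finite structure in which $\varphi$ has value $i$. By order-invariance we may equip this structure with any linear order, and we choose one that places the constants as required.

By Robinson's theorem, $T_i$ is consistent with the elementary diagram of $\mfN$. So for both values of $i$, some elementary extension of $\mfN$ has a completion in which $\varphi$ has truth value $i$.

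The set $X_k$ is not empty, since it contains the reserves of level $0$. By Lemma~\ref{lem:decide}(a), its elements have the same $\tp_k$ in these two completions. This contradicts Lemma~\ref{lem:types}.
\end{proof}

\section{Invariance on a Class}\label{se:class}

The orders in~\cite{Grange} are built on the given structures, so there it is enough that the sentence be invariant on the class under consideration. Our revisions may leave the class. The next proposition shows that invariance outside the class is really needed. It is a sparse version of the example of Bednarczyk and Grange~\cite{BG}, which goes back to Potthoff~\cite{Potthoff}.

\begin{prop}\label{pr:class}
There are a class $\K$ of finite structures with Gaifman graphs of bounded degeneracy and a two-variable sentence that is order-invariant on $\K$ but is not equivalent on $\K$ to any first order sentence.\\
(See Appendix~\ref{ap:class} for the proof.)
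\end{prop}

\appendix

\section{Remaining Proofs}

\subsection{Proof of Lemma~\ref{lem:types}}\label{ap:types}
Consider formulas of quantifier rank at most $j$ with thresholds at most $c$. We claim that the truth value of such a formula at $(u,v)$ is determined by the atomic formulas true of $(u,v)$ together with $\tp_j(u)$ and $\tp_j(v)$. We also claim that it is determined by $\tp_j(u)$ alone if only the variable interpreted by $u$ is free.

Atoms and Boolean connectives are immediate. Consider $\exists^{\geq m}y\,\chi(x,y)$ with $\chi$ of rank at most $j-1$. By induction, the truth of $\chi(u,u)$ is determined by $\tp_{j-1}(u)$. For $v\neq u$, the truth of $\chi(u,v)$ is determined by $\tp_{j-1}(u)$, the color, the direction and $\tp_{j-1}(v)$. So $\tp_j(u)$ determines the number of witnesses up to $c\geq m$.

Apply the claim to $\varphi$, regarded as a formula in $x$.\qed

\subsection{Proof of Lemma~\ref{lem:admissible}}\label{ap:admissible}
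All three assertions are preserved by elementary extensions. A revision preserves profiles and cells, and hence kings and free colors. It remains to show that a revision $\mfN'$ of a two-faced structure $\mfN$ is two-faced.

Let $i\in\{0,1\}$, and let $\psi$ be a sentence over $\sigma^+$ and $\ell_i$ that is true in $\mfN'$. The views with respect to $\ell$ determine the views with respect to $\ell_i$. So $\mfN$ satisfies the following first order sentence over $\sigma^+$ and $\ell_i$: there are parameters for which the formulas from (R2) define a structure that has the same atomic types, has the same views with respect to $\ell_i$, and satisfies $\psi$.

This sentence holds in a finite structure $\mfA$ in which $\varphi$ has value $i$ and $\ell_i$ is a certificate. Let $\mfA'$ be the structure defined in $\mfA$ by such parameters. Then $\mfA'\models\psi$. Since $\mfA'$ has the same atomic types and views as $\mfA$, the sentence $\varphi$ has value $i$ in $\mfA'$, and $\ell_i$ is a certificate for $\mfA'$ too.\qed

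\subsection{Proof of Proposition~\ref{pr:class}}\label{ap:class}
For $n\geq1$, take the complete binary tree of height $n$. Equip it with the child-to-parent relation $\mathit{Par}$, the sibling relation $\mathit{Sib}$, and unary relations $\mathit{Leaf}$ for the leaves and $\mathit{Top}$ for the children of the root. For each leaf $v$ and each proper ancestor $z$ of $v$ other than the root, add an element $e$ with edges $\mathit{Low}(e,v)$ and $\mathit{Up}(e,z)$. Let $\K$ be the class of these structures. Their Gaifman graphs can be oriented with out-degree at most $2$, so they have bounded degeneracy.

Reusing variables, define
\begin{align*}
L(x)&=\exists y\,(\mathit{Sib}(x,y)\land x<y),\\
Z(x)&=(\mathit{Top}(x)\land L(x))\lor\bigl(\neg\mathit{Top}(x)\land\exists y\,(\mathit{Par}(x,y)\land(L(x)\leftrightarrow\neg L(y)))\bigr),\\
\psi&=\exists x\,\bigl(\mathit{Leaf}(x)\land L(x)\land Z(x)\land\forall y\,(\mathit{Low}(y,x)\to\exists x\,(\mathit{Up}(y,x)\land Z(x)))\bigr).
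\end{align*}
For every order, exactly one branch satisfies $Z$ at all its nodes below the root. This is the branch that starts with the smaller child of the root and then alternates between larger and smaller children. Its leaf satisfies $L$ iff $n$ is odd. So $\psi$ is order-invariant on $\K$ and expresses that $n$ is odd.

The structures in $\K$ are uniformly first order interpretable, using pairs, in the complete binary trees with the ancestor relation. On these trees the parity of the height is not first order definable~\cite{Potthoff,BG}. Hence it is not first order definable on $\K$.\qed

\end{document}
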